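# Inequality Aversion: When Caring More about Equality Raises Every Marginal Tax Rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Greater inequality aversion is known to raise the optimal linear tax rate. Whether it raises the marginal rates of the optimal nonlinear tax is a harder question, because redistribution changes the welfare weights that justify it. We answer this question in the standard Mirrlees model with quasilinear isoelastic preferences, Atkinson social welfare, and no bunching. Raising inequality aversion from $\rho_1$ to $\rho_2$ raises every marginal rate, whatever the wage distribution, if and only if $\rho_1\le1$. Logarithmic welfare is therefore the exact boundary, for every labor supply elasticity. Beyond it, marginal rates can fall, but only on an interval at the bottom of the distribution, and only if the worst-off agent starts with less than $1/e$ of equally distributed equivalent consumption. In all cases, the gainers are the agents below a threshold wage, and efficiency falls. The proofs treat the gaps between agents as the planner's choice variables and compare the *price of equality* that two planners pay at each wage.

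## 1 Introduction

A government that cares more about inequality is expected to tax more heavily at the margin. For a linear income tax, this is a theorem (Helpman and Sadka, 1978). For the nonlinear tax of Mirrlees (1971), it is a lesson drawn from simulations and from the formula of Diamond (1998), in which the marginal rate at any income is higher when less welfare weight is placed on those who earn more.

However, the formula does not establish the lesson, because its weights are evaluated at the optimum. At a given allocation, greater inequality aversion moves weight toward the poor. But a more averse planner also makes the poor better off, which moves weight away from them. With a single tax rate, this feedback can only dampen the direct effect. With a schedule of rates, revenue raised in one range of incomes can weaken the case for taxation in another. To our knowledge, it has remained open whether the feedback can prevail, and if so when.

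We settle the question for quasilinear preferences with a constant labor supply elasticity and a social welfare function with constant relative inequality aversion $\rho$. The wage distribution can have any shape and need not be bounded. As is usual when applying Diamond's formula, we consider economies without bunching.

We first show that the marginal rates chosen by two planners cross at most once (Theorem 1). Either the more averse planner sets higher rates everywhere, or she sets lower rates below some wage and higher rates above it. We call the second case a *reversal*.

Our main result says exactly when reversals are possible (Theorem 2). If the less averse planner has $\rho_1\le1$, no reversal occurs for any $\rho_2>\rho_1$ or any wage distribution. If $\rho_1>1$, then for every $\rho_2>\rho_1$ and every elasticity, some smooth wage distribution produces one. In our examples, the more averse planner offers a much larger transfer and phases it out at higher incomes. The people who previously faced the phase-out then face a marginal rate close to zero.

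We also give a test for the case $\rho_1>1$ that uses only the initial optimum (Theorem 3). If the worst-off agent has at least 37 percent of equally distributed equivalent consumption, every increase in inequality aversion raises every marginal rate.

The term *price of equality* comes from Craig and Sher (2026). To study tax salience under a linear tax, they make equality the planner's choice variable and examine its price, the efficiency lost per unit of additional equality. A nonlinear tax has one such price at each wage. We show that a reversal requires a large gain for the worst-off agent, which must be financed by buying equality at much higher prices elsewhere. But the same gain limits how much the planner is willing to pay. When $\rho_1\le1$, the two requirements are incompatible.

### 1.1 Related Literature

The closest results concern linear taxes. In addition to Helpman and Sadka (1978), Craig and Sher (2026) prove that the optimal linear rate increases in $\rho$ with the preferences used here, at any level of salience. Their arguments use the fact that all agents' utilities depend on a single tax rate. Theorem 2 shows that the conclusion carries over to nonlinear taxes for $\rho_1\le1$ and no further.

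For nonlinear taxes, Weymark (1987) and Simula (2010) derive comparative statics with respect to exogenous welfare weights, and Simula and Trannoy (2020) attach weights to ranks. Recent comparative statics for redistribution through goods markets also take the weights as given (Gao and Luo, 2026; Kang and Watt, 2026). The feedback we study is absent in these settings. It is also absent under maximin (Boadway and Jacquet, 2008). Intermediate degrees of concavity have mainly been compared numerically (Mirrlees, 1971; Tuomala, 1990), and Kaplow (2010) cautions that concavity of social welfare has subtle effects on the value of redistribution. A formally similar problem arises when a principal screens a risk-averse agent (Laffont and Rochet, 1998).

Our optimality condition is Diamond's formula, and the proof of Theorem 1 uses the classical maximum principle technique (Protter and Weinberger, 1967). The contribution lies in the comparison of optima with endogenous weights.

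## 2 A model of nonlinear taxation

An agent with wage $w$ who earns $z$ and consumes $c$ has **equivalent consumption**
$$U=c-v,\qquad v=\frac{(z/w)^{1+1/\varepsilon}}{1+1/\varepsilon},$$
where $\varepsilon>0$ is the labor supply elasticity. We index agents by their **type** $k=w^{1+\varepsilon}/(1+\varepsilon)$, which is their equivalent consumption in the absence of taxes.

Types have a distribution $F$ with finite mean on an interval $(\underline k,\bar k)$, where $0\le\underline k<\bar k\le\infty$. The density $f$ is continuous and positive on this open interval, and statements about "every type" refer to it. We write $\mathbb E$ for expectation under $F$.

### 2.1 Taxes and incentives

Let $\tau(k)=1-\partial v/\partial z$ be the marginal tax rate of type $k$, and put $q=(1-\tau)^{1+\varepsilon}$. Then
$$z=(1+\varepsilon)k(1-\tau)^\varepsilon,\qquad z-v=kS(q),\qquad S(q):=(1+\varepsilon)q^{\varepsilon/(1+\varepsilon)}-\varepsilon q. \tag{1}$$
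The function $S$ is strictly concave, with maximum $S(1)=1$ and derivative $S'(q)=\varepsilon\tau/(1-\tau)$.

By the standard envelope argument, an allocation is incentive compatible if and only if $z$ is nondecreasing and
$$U(k)=U(\underline k)+\int_{\underline k}^k q(x)\,dx. \tag{2}$$
Taxation is purely redistributive, so the resource constraint is
$$\mathbb E[U]\le\mathbb E[kS(q)]. \tag{3}$$

### 2.2 Social welfare

A planner with inequality aversion $\rho>0$ maximizes $\mathbb E[u(U)]$, where $u(U)=U^{1-\rho}/(1-\rho)$, or $\log U$ when $\rho=1$. Following Atkinson (1970), the **equally distributed equivalent** is $\xi=u^{-1}(\mathbb E[u(U)])$. It is the product of **efficiency** $\mu=\mathbb E[U]$ and **equality** $\xi/\mu$.

## 3 The price of equality at each wage

### 3.1 Choosing gaps instead of tax rates

By (2), $q(k)$ measures the gap in equivalent consumption between neighboring types. We take these gaps as the choice variables. Call a profile $U\ge0$ **feasible** if it satisfies (2) and (3) for some measurable $q\ge0$. The **optimum** is the feasible profile with the highest welfare. We return to the monotonicity of $z$ in Section 3.2.

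Narrowing the gap at $k$ reduces output net of effort. The marginal cost is the **price of equality at $k$**:
$$p(k):=kf(k)S'(q(k))=\varepsilon kf(k)\frac{\tau(k)}{1-\tau(k)}.$$
At a given type, a higher price is the same thing as a higher marginal tax rate. Inverting this relation gives
$$q=Q\Big(\frac{p}{kf}\Big),\qquad Q(x):=(1+x/\varepsilon)^{-(1+\varepsilon)}. \tag{4}$$
The function $Q$ is strictly decreasing and convex, with $Q(0)=1$.

Define the **welfare weights** and their cumulative distribution by
$$g=\frac{U^{-\rho}}{\mathbb E[U^{-\rho}]},\qquad G(k)=\int_{\underline k}^k g\,dF.$$

**Lemma 1.** *For every $\rho>0$, the optimum exists and is unique. It satisfies (3) with equality, has $U(\underline k)>0$, and at every type*
$$p=G-F,\qquad 0<p<1-F. \tag{5}$$
*Moreover, every feasible profile $\tilde U$ satisfies*
$$\int\tilde U\,dG\le\int U\,dG. \tag{6}$$

The proof is in Appendix A.1. Equation (5) is Diamond's formula. It equates the price of equality to the planner's willingness to pay, which is the excess of the welfare weight below $k$ over the population share below $k$. By (4) and (5), $q$ is continuous with values in $(0,1)$. So $U$ is continuously differentiable and strictly increasing, and $g$ is strictly decreasing.

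### 3.2 Regularity and the scope of the results

Say that the economy is **regular** at $\rho$ if $z$ is strictly increasing at the optimum. The optimum is then incentive compatible and solves the full optimal tax problem. The following condition guarantees this for all planners at once (see Appendix A.2).

**Lemma 2.** *If $f$ is continuously differentiable and $k^{1+1/\varepsilon}f/[F(1-F)]$ is nondecreasing, the economy is regular at every $\rho$.*

The condition holds for log-logistic types, and for lognormal types when the standard deviation of $\log k$ is at least $\varepsilon$. We use it only to verify that our counterexamples are regular.

Our comparisons hold for the optimum in Lemma 1 under every distribution $F$. They are statements about optimal tax schedules whenever the economy is regular at the two values of $\rho$ being compared. We make no claim about schedules with bunching.

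**Remark 1 (Types and incomes).** In a regular economy, comparing two schedules at a fixed type is equivalent to comparing them at a fixed income. Suppose that income $z$ is earned by type $k_1$ under the first schedule and by $k_2$ under the second. By (1), the second schedule has the higher marginal rate at $z$ if and only if $k_2>k_1$. This holds if and only if type $k_1$ earns less, and hence faces a higher marginal rate, under the second schedule.

## 4 Marginal tax rates cross at most once

Fix $0<\rho_1<\rho_2$, and use subscripts for the two optima. Define
$$\theta=\rho_2/\rho_1>1,\qquad \Delta=U_2-U_1,\qquad D=p_2-p_1=G_2-G_1.$$
The function $D$ tends to zero at both ends of the type space. It has the sign of $\tau_2-\tau_1$, and $\Delta'=q_2-q_1$ has the opposite sign. By (6),
$$\int\Delta\,dG_1\le0\le\int\Delta\,dG_2. \tag{7}$$

It is useful to ask what level of equivalent consumption would lead planner 2 to give type $k$ the weight $g_1(k)$. Call this level $V(k)$, so that $V^{-\rho_2}/\mathbb E[U_2^{-\rho_2}]=g_1$. Then, for a constant $\kappa>0$,
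$$V=\kappa U_1^{1/\theta},\qquad \frac{g_2}{g_1}=\Big(\frac{V}{U_2}\Big)^{\rho_2}. \tag{8}$$

**Theorem 1.** *There is a threshold $b\in[\underline k,\bar k)$ such that $\tau_2<\tau_1$ on $(\underline k,b)$ and $\tau_2>\tau_1$ on $(b,\bar k)$. If $b>\underline k$, then*
$$U_2(\underline k)\ge V(\underline k)>\theta U_1(\underline k). \tag{9}$$

*Proof.* By (8), $D'=(g_2-g_1)f$ has the sign of $V-U_2$. Also, $V/U_1$ is strictly decreasing and $V'=q_1V/(\theta U_1)$.

At an interior local maximum of $D$ with $D\ge0$, we have $V=U_2$ and $V'\le U_2'=q_2\le q_1$. Hence $V/U_1\le\theta$. At an interior local minimum with $D\le0$, the inequalities reverse, and $V/U_1\ge\theta$. A maximum of the first kind therefore cannot lie strictly to the left of a minimum of the second kind.

Suppose that $D(k')\ge0\ge D(k'')$ for two types $k'<k''$. Then $D$ attains a nonnegative maximum over $[\underline k,k'']$ at some $j\in(\underline k,k'')$; if the maximum is zero, take $j=k'$. It also attains a nonpositive minimum over $[j,\bar k)$ at a type above $j$; if the minimum is zero, take $k''$. This is the configuration just excluded. So once $D$ is nonnegative at some type, it is positive at all higher types. This gives a threshold $b\in[\underline k,\bar k]$.

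Now suppose that $b>\underline k$. Then $U_2(\underline k)\ge V(\underline k)$, since otherwise $D$ would initially increase. Moreover, $D$ has a negative interior minimum, at which $V/U_1\ge\theta$. Since $V/U_1$ is strictly decreasing, (9) follows. Finally, if $b=\bar k$, then $\Delta$ would increase from a positive initial value, contradicting (7). $\square$

We say that there is a **reversal** if $b>\underline k$. By (9), a reversal requires the equivalent consumption of the worst-off agent to rise by a larger factor than inequality aversion does.

**Corollary 1.** *When inequality aversion rises, all types below some threshold gain and all types above it lose. Efficiency falls, and equality measured with the parameter $\rho_2$ rises.*

*Proof.* The gain $\Delta$ increases up to $b$ and strictly decreases thereafter. We have $\Delta(\underline k)>0$, by (9) if there is a reversal and by the second inequality in (7) otherwise. The first inequality in (7) then implies that $\Delta$ changes sign exactly once, at some $k^*$. Since $1/g_1$ is strictly increasing,
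$$\mu_2-\mu_1=\int\frac{\Delta}{g_1}\,dG_1<\frac1{g_1(k^*)}\int\Delta\,dG_1\le0.$$
Planner 2's equally distributed equivalent is higher at $U_2$ than at $U_1$, so her measure of equality must be higher too. $\square$

## 5 The effect of inequality aversion on the whole schedule

We can now say when greater inequality aversion is guaranteed to raise all marginal rates.

**Theorem 2.** *Fix $\varepsilon>0$ and $0<\rho_1<\rho_2$.*

*(i) If $\rho_1\le1$, then for every distribution $F$, $\tau_2>\tau_1$ at every type.*

*(ii) If $\rho_1>1$, there is a smooth distribution $F$, regular at every $\rho$, for which $\tau_2<\tau_1$ on an interval of types.*

We prove (i) in this section and (ii) in Section 6.1. The argument for (i) is by contradiction. We bound the price that planner 2 is willing to pay after a reversal, and then show that this price is too low to finance the gain in (9).

### 5.1 Accounting for the gain at the bottom

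Throughout this section, suppose that $\rho:=\rho_1\le1$ and that there is a reversal. Rescaling all types rescales both optima without changing tax rates. We may therefore set
$$U_1(\underline k)=1,\qquad N:=U_2(\underline k).$$
By (8) and (9), $N>\theta$ and $g_2(\underline k)\le g_1(\underline k)$. So there are $\gamma>0$ and $\omega\in(0,1]$ such that
$$g_1=\gamma U_1^{-\rho},\qquad g_2=\omega\gamma\,(U_2/N)^{-\rho_2}. \tag{10}$$

Define the **remaining gain** at $k$ by
$$R(k):=\int_{\underline k}^k\Delta\,dG_1+(1-G_1(k))\Delta(k)=N-1-\int_{\underline k}^k(1-G_1)(q_1-q_2)\,dx. \tag{11}$$
This is the gain of the worst-off agent, less planner 1's valuation of the compression of gaps below $k$.

The function $R$ starts at $N-1$ and increases up to $b$. It then strictly decreases to the limit $\int\Delta\,dG_1\le0$. Each value $r\in(0,N-1)$ is thus attained at exactly one type, and that type lies above $b$.

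### 5.2 The price of equality cannot rise by much

For $r\in(0,N-1)$, let
$$M(r):=\theta N^{\rho_2}\max_{y\ge N}\frac{(y-r)^{1+\rho}}{y^{1+\rho_2}}. \tag{12}$$
The next lemma bounds the rise in the price of equality in terms of the remaining gain, with no further reference to $F$ or $\varepsilon$.

**Lemma 3.** *If $R(k)=r\in(0,N-1)$, then $1<p_2(k)/p_1(k)\le M(r)$.*

*Proof.* The first inequality holds because $k>b$.

We begin by comparing $\Delta$ with $r$. By (11), $r$ is an average of values of $\Delta$ on $[\underline k,k]$. Since $\Delta$ is single-peaked, its minimum on this interval is at an endpoint. As $\Delta(\underline k)>r$, it follows that $\Delta(k)\le r$. Hence $\Delta\le r$ for all types above $k$.

On $[\underline k,k]$, the function $\Delta-r$ is positive up to some type $j\le k$ and nonpositive from $j$ on. For any nonnegative, nonincreasing function $\beta$, (11) therefore gives
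$$\int_{\underline k}^k\beta\,(\Delta-r)\,dG_1\ge\beta(j)\int_{\underline k}^k(\Delta-r)\,dG_1=\beta(j)(1-G_1(k))(r-\Delta(k))\ge0. \tag{13}$$

Let $m=\max\{M(r),1\}$ and $K=mp_1-p_2$. The function $K$ tends to zero at both ends of the type space. By (5) and (10),
$$\frac{dK}{dG_1}=m-\frac{g_2+m-1}{g_1}=m-U_1^\rho A(U_2),\qquad A(y):=\omega\Big(\frac yN\Big)^{-\rho_2}+\frac{m-1}{\gamma}.$$
The function $A$ is positive and decreasing. For $y\ge N$, define
$$\Psi(y):=m-(y-r)^\rho A(y).$$
This has the sign of $m(y-r)^{-\rho}-A(y)$, whose derivative is
$$-m\rho\,(y-r)^{-1-\rho}+\omega\rho_2N^{\rho_2}y^{-1-\rho_2}\le0$$
by (12). Thus $\Psi$ can change sign only from positive to negative. There are two cases.

*Case 1: $\Psi(U_2(k))\le0$.* For types above $k$, we have $U_1=U_2-\Delta\ge U_2-r$. So $dK/dG_1\le\Psi(U_2)\le0$ there. Since $K$ tends to zero at the top, $K(k)\ge0$.

*Case 2: $\Psi(U_2(k))>0$.* Now $\Psi(U_2)>0$ for all types below $k$. Because $\rho\le1$, concavity gives
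$$U_1^\rho\le(U_2-r)^\rho-\rho(U_2-r)^{\rho-1}(\Delta-r).$$
It follows that
$$\frac{dK}{dG_1}\ge\Psi(U_2)+\beta\,(\Delta-r),\qquad \beta:=\rho(U_2-r)^{\rho-1}A(U_2).$$
The function $\beta$ is positive and, again because $\rho\le1$, nonincreasing in type. Integrating from $\underline k$ and applying (13) yields $K(k)\ge0$.

In both cases $p_2(k)/p_1(k)\le m$. This ratio exceeds one, so $m=M(r)$. $\square$

### 5.3 A large gain needs a large price increase

Successive increases in the price buy less and less compression. This lets us compare the compression added by planner 2 with that already chosen by planner 1.

**Lemma 4.** $\displaystyle\int_0^{N-1}\frac{dr}{M(r)-1}\le1.$

*Proof.* The no-tax profile $\tilde U(k)=k$ is feasible. Applying (6) for planner 1 and integrating by parts gives
$$\int_{\underline k}^{\bar k}(1-G_1)(1-q_1)\,dk\le U_1(\underline k)-\underline k\le1. \tag{14}$$
Since $Q$ is convex and $Q(0)=1$, wherever $p_2>p_1$ we have
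$$q_1-q_2\le\Big(\frac{p_2}{p_1}-1\Big)(1-q_1).$$
Combining this with (11) and Lemma 3, on the interval of types where $0<R<N-1$,
$$\frac{-R'}{M(R)-1}\le(1-G_1)(1-q_1).$$
Integrate over this interval, substitute $r=R(k)$, and use (14). $\square$

### 5.4 Combining the bounds: Every marginal rate rises

The integral in Lemma 4 involves only the three numbers $\rho$, $\theta$ and $N$. Appendix A.3 proves the following elementary inequality.

**Lemma 5.** *Let $0<\rho\le1$, $N\ge\theta>1$ and $\rho_2=\theta\rho$. If the function $M$ in (12) exceeds one on $(0,N-1)$, then*
$$\int_0^{N-1}\frac{dr}{M(r)-1}>1.$$

Under a reversal, the hypotheses of Lemma 5 hold by (9) and Lemma 3. Its conclusion contradicts Lemma 4. So there is no reversal when $\rho_1\le1$, and Theorem 1 gives $\tau_2>\tau_1$ at every type. This proves Theorem 2(i).

## 6 Inequality aversion above one

### 6.1 Marginal rates can fall at the bottom

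Let $1<\rho_1<\rho_2$, and choose $\alpha$ with $0<\alpha<\min\{\rho_1-1,1/\varepsilon\}$. For large $\nu$, define a distribution on $(0,\infty)$ by
$$\log\frac{F(k)}{1-F(k)}=\frac\nu\alpha\big(k^\alpha-k^{-\alpha}\big). \tag{15}$$
Most agents have types near one, and there is a thin tail of very poor agents. We have
$$\frac{k^{1+1/\varepsilon}f}{F(1-F)}=\nu\big(k^{1/\varepsilon+\alpha}+k^{1/\varepsilon-\alpha}\big),$$
which is increasing. By Lemma 2, the economy is regular at every $\rho$.

Write $x\asymp y$ when $x/y$ stays between two positive constants as $\nu\to\infty$.

**Proposition 1.** *In the economy (15), for each fixed $\rho>1+\alpha$,*
$$U(0)\asymp\nu^{-1/(\rho-\alpha)},\qquad g(0)\asymp\nu^{\rho/(\rho-\alpha)}.$$
*At the type $k=U_1(0)$, the rate $\tau_1$ stays bounded away from zero as $\nu\to\infty$, while $\tau_2$ tends to zero.*

The proof is in Appendix A.4. Together with Theorem 1, the proposition establishes Theorem 2(ii).

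The exponent $\rho/(\rho-\alpha)$ is decreasing in $\rho$. The more averse planner therefore does so much more for the poorest agents that she ends up giving them a *smaller* welfare weight. She has less reason to redistribute among them, and lowers their marginal rates.

### 6.2 A reversal requires severe poverty

In these examples, the worst-off agent is far poorer than the rest of society. Every reversal has a version of this feature.

**Theorem 3.** *Let $\rho_1>1$, and let $\xi_1$ be planner 1's equally distributed equivalent at her optimum. If $U_1(\underline k)\ge\xi_1/e$, then for every $\rho_2>\rho_1$, $\tau_2>\tau_1$ at every type.*

*Proof.* Suppose that there is a reversal, and normalize $U_1(\underline k)=1$. We show that $\xi_1>e$.

Below $b$, the gain $\Delta$ is increasing, so by (9) it exceeds $\theta-1$. Hence, on this range,
$$U_2>U_1+\theta-1\ge\theta U_1^{1/\theta}.$$

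Above $b$, we have $0<D\le1-G_1$, with $D(b)=0$. The function $V$ is increasing and $G_1$-integrable, so $VD$ tends to zero at the top. Integration by parts, (8), and the inequality $x^{-\rho_2}-1\ge\rho_2(1-x)$ give
$$0\ge\int_b^{\bar k}V\,dD=\int_b^{\bar k}V\Big[\Big(\frac V{U_2}\Big)^{\rho_2}-1\Big]dG_1\ge\rho_2\int_b^{\bar k}(V-U_2)\,dG_1.$$
By (8) and (9), $V>\theta U_1^{1/\theta}$. Combining the two ranges with (7), we obtain
$$\int U_1\,dG_1\ge\int U_2\,dG_1>\theta\int U_1^{1/\theta}\,dG_1.$$

Let $\tilde{\mathbb E}$ denote expectation under the density proportional to $U_1^{1-\rho_1}f$. The last display says that $1>\theta\,\tilde{\mathbb E}[U_1^{-(1-1/\theta)}]$. By Jensen's inequality,
$$\tilde{\mathbb E}[\log U_1]>\frac{\log\theta}{1-1/\theta}>1.$$
Finally, $\xi_1^{\rho_1-1}=1/\mathbb E[U_1^{1-\rho_1}]=\tilde{\mathbb E}[U_1^{\rho_1-1}]$. A second application of Jensen's inequality gives $\log\xi_1\ge\tilde{\mathbb E}[\log U_1]>1$. $\square$

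Since $\xi_1\le\mu_1$, it is enough that the worst-off agent has 37 percent of average equivalent consumption.

## 7 Conclusion

In the benchmark model studied here, the presumption that greater inequality aversion raises marginal tax rates is correct whenever the starting point is no more averse than logarithmic welfare. From any more averse starting point it can fail, though only at the bottom of the distribution and only when the worst-off agent is initially far behind. The effects on efficiency and on who gains have the expected direction throughout.

Our analysis leaves out income effects, bunching, and an exogenous revenue requirement. The last of these would enter through (14), which ties the position of the worst-off agent to the compression the planner has already chosen. It would be useful to know how each extension moves the boundary at $\rho_1=1$. Comparing schedules of the price of equality may also help with other questions in which welfare weights respond to policy, such as the effect of wage dispersion on the optimal tax.

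# Appendix

## A Mathematical proofs

### A.1 Proof of Lemma 1: The optimal price of equality

*Existence in a restricted class.* Let $q^R=Q((1-F)/(kf))$, and let $\mathcal Q$ be the set of measurable $q$ with $q^R\le q\le1$. For $q\in\mathcal Q$, the profile that satisfies (2) and exhausts resources is
$$U_q(k)=B(q)+\int_{\underline k}^kq\,dx,\qquad B(q):=\int_{\underline k}^{\bar k}\big[kfS(q)-(1-F)q\big]\,dk.$$
On $(q^R,1]$ we have $0\le kfS'<1-F$, so the integrand of $B$ is strictly decreasing in $q$. Hence $B(q)\ge B(1)=\underline k$, with equality only if $q=1$ almost everywhere. Also, $U_q(k)\le\mathbb E[k]+k$.

The functional $W(q)=\mathbb E[u(U_q)]$ is concave, and it is finite whenever $B(q)>0$. If $q_n\to q$ almost everywhere, dominated convergence gives $U_{q_n}\to U_q$ pointwise. Fatou's lemma then gives $\limsup W(q_n)\le W(q)$, because $u(U_{q_n})$ is bounded above by a fixed affine function of $k$. Thus $W$ is concave and upper semicontinuous on the closed, bounded, convex set $\mathcal Q\subset L^2(F)$. It therefore attains a finite maximum at some $q$.

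*The first-order condition.* Take $\tilde q\in\mathcal Q$ with $B(\tilde q)>0$. For each $k$, $u(U(k))$ is concave along the segment from $q$ to $\tilde q$. By monotone convergence, the directional derivative of $W$ is $\mathbb E[u'(U_q)\eta]$, where
$$\eta(k)=\int_{\underline k}^{\bar k}\big[xfS'(q)-(1-F)\big](\tilde q-q)\,dx+\int_{\underline k}^k(\tilde q-q)\,dx.$$
This derivative must be nonpositive.

If $q=1$ almost everywhere, take $\tilde q=q^R$. Since $S'(1)=0$, the function $\eta$ has mean zero. Both $\eta$ and $u'(U_q)$ are strictly decreasing, so the derivative is positive, a contradiction. Hence $U_q(\underline k)=B(q)>0$.

The weights $g$ of $U_q$ are therefore well defined, positive and strictly decreasing, which gives $0<G-F<1-F$. By Fubini's theorem, the condition on the derivative becomes
$$\int\big[kfS'(q)-(G-F)\big](\tilde q-q)\,dk\le0.$$
Take $\tilde q=Q((G-F)/(kf))\in\mathcal Q$. The integrand is then $kf[S'(q)-S'(\tilde q)](\tilde q-q)$, which is positive wherever $q\ne\tilde q$. So $q=\tilde q$ almost everywhere. Choosing this continuous version of $q$ gives (5).

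*Optimality among all feasible profiles.* Let $\tilde U$ be any feasible profile, with gaps $\tilde q$. Then
$$\int\tilde U\,dG=\mathbb E[\tilde U]-\int p\tilde q\,dk\le\int\big[kfS(\tilde q)-p\tilde q\big]dk\le\int\big[kfS(q)-pq\big]dk=\int U_q\,dG.$$
The second inequality holds pointwise, since $kfS'(q)=p$. This proves (6). By strict concavity of $u$, if $\tilde U\ne U_q$, then
$$\mathbb E[u(\tilde U)]-\mathbb E[u(U_q)]<\mathbb E[u'(U_q)(\tilde U-U_q)]\le0.\qquad\square$$

### A.2 Proof of Lemma 2: Regularity

Let $h=k^{1+1/\varepsilon}f/[F(1-F)]$ and $J=p/[F(1-F)]$. By (1) and (4),
$$\Big(\frac z{1+\varepsilon}\Big)^{-1/\varepsilon}=k^{-1/\varepsilon}+\frac{J}{\varepsilon h}. \tag{A.1}$$
Since $p'=(g-1)f$,
$$J'=\frac f{F(1-F)}\Big[g-1-\frac pF+\frac p{1-F}\Big]<\frac f{F(1-F)}.$$
The inequality uses $p/F=G/F-1\ge g-1$ and $p<1-F$. As $h$ is nondecreasing, $(J/h)'\le J'/h<k^{-1-1/\varepsilon}$. So the right-hand side of (A.1) is strictly decreasing, and $z$ is strictly increasing. $\square$

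For log-logistic types, $h$ is proportional to $k^{1/\varepsilon}$. For lognormal types, let $\sigma$ be the standard deviation of $\log k$ and $x$ its standardized value. With $\phi$ and $\Phi$ the standard normal density and distribution,
$$\frac{d\log h}{dx}=\frac\sigma\varepsilon-x-\frac{\phi}{\Phi}+\frac{\phi}{1-\Phi}\ge\frac\sigma\varepsilon-1.$$
This follows from symmetry and the standard bounds $x\le\phi/(1-\Phi)\le x+1$ and $\phi/\Phi\le1$ for $x\ge0$.

### A.3 Proof of Lemma 5: The integral inequality

Put $n=1/N$, $X=1-n$, and
$$\chi(x)=\theta^\rho\max_{y\ge1}\frac{(y-x)^{1+\rho}}{y^{1+\rho\theta}}.$$
Since $N\ge\theta$ and $\rho\le1$, we have $\theta N^\rho\le N\theta^\rho$. Hence $M(Nx)\le N\chi(x)$. In particular, $\chi>n$ on $(0,X)$, and it suffices to show that
$$I:=\int_0^X\frac{dx}{\chi(x)-n}>1.$$

Let $a=1+\rho$, $\delta=\rho(\theta-1)$, $t=\delta/(a+\delta)\in(0,1)$, and $X_0=1-1/\theta$. Then
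$$\rho\theta=\frac{\rho+t}{1-t},\qquad \delta=\frac{at}{1-t},\qquad t<X_0=\frac{at}{\rho+t}\le X.$$
The maximum defining $\chi$ is attained at $y=\max\{1,x/t\}$. Thus
$$\chi(x)=\theta^\rho(1-x)^{1+\rho}\quad(x\le t),\qquad \chi(x)=\chi(t)\,(t/x)^\delta\quad(x\ge t).$$
Let $h_1$ and $h_2$ be the harmonic means of $\chi$ on $[0,t]$ and $[t,X]$. Both exceed $n$. We bound each from above.

*The first interval.* For $x\le t$, Bernoulli's inequality and $(1-x)/(1-t)\ge1$ give
$$\chi(x)=(1-x)[\theta(1-x)]^\rho\le(1-x)\big[1-\rho+\rho\theta(1-x)\big]\le\frac{1+t}{1-t}(1-x)^2.$$
The average of $(1-x)^{-2}$ on $[0,t]$ is $1/(1-t)$. Therefore
$$h_1\le1+t,\qquad \chi(t)\le1-t^2. \tag{A.2}$$

*The second interval.* The function $\log(x/t)$ is increasing and concave. Its average on $[t,X]$ is therefore at least
$$\frac12\log\frac{X_0}t\ge\frac12\Big(1-\frac t{X_0}\Big)=\frac{1-t}{2a}.$$
Since $(x/t)^\delta\ge1+\delta\log(x/t)$, the average of $(x/t)^\delta$ is at least $1+t/2$. Because $a\le2$, we also have $(1+t/2)(1+t/a)>1+t$. Hence
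$$h_2\le\frac{1-t^2}{1+t/2}<(1-t)\Big(1+\frac ta\Big)=1-\frac{t^2}{X_0}\le1-\frac{t^2}X. \tag{A.3}$$

*Adding the two parts.* The quantity $1/(\chi-n)$ is a convex function of $1/\chi$ when $\chi>n$. Applying Jensen's inequality on each interval, and then (A.2) and (A.3),
$$I\ge\frac t{h_1-n}+\frac{X-t}{h_2-n}>\frac t{X+t}+\frac{X-t}{X-t^2/X}=\frac t{X+t}+\frac X{X+t}=1.\qquad\square$$

### A.4 Proof of Proposition 1: The counterexample

Fix $\rho>1+\alpha$, take $\nu\ge2\rho$, and write $\underline U=U(0)$. Below, $C$ denotes positive constants that do not depend on $\nu$ or $k$.

*The distribution.* By (15), the median type is one and $kf=\nu F(1-F)(k^\alpha+k^{-\alpha})$. For $k\le1$, this gives $kf/F\ge\nu$. So $F(x)\le F(k)(x/k)^\nu$ for $x\le k\le1$, and
$$\frac1{F(k)}\int_0^kx^{-\rho}\,dF(x)\le\frac{\nu}{\nu-\rho}k^{-\rho}\le2k^{-\rho}\qquad(k\le1). \tag{A.4}$$
Similarly, $1-F(k)\le k^{-\nu}$ for $k\ge1$. Hence $\int_1^\infty(1-F)\,dk\le1$, and $\underline U\le\mathbb E[U]\le\mathbb E[k]\le2$.

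*The budget.* Equality in (3) can be written as
$$\underline U=\int_0^\infty\big[(1-F)(1-q)-kf\,(1-S(q))\big]dk.$$
Since $S'$ is convex and $S'(1)=0$, we have $0\le1-S(q)\le S'(q)(1-q)/2$. Using $kfS'(q)=p<1-F$, we obtain
$$\frac12\int_0^\infty(1-F)(1-q)\,dk\le\underline U\le\int_0^\infty(1-F)(1-q)\,dk. \tag{A.5}$$
The lower bound and (2) imply
$$U(k)\ge\int_0^{\min\{k,1\}}\Big[\frac{1-q}4+q\Big]dx\ge\frac{\min\{k,1\}}4.$$
By (A.4), $\mathbb E[U^{-\rho}]\le2\cdot4^\rho$. By Jensen's inequality, $\mathbb E[U^{-\rho}]\ge2^{-\rho}$. So $g\asymp U^{-\rho}$, uniformly in $k$.

*The marginal rates.* Let $\pi=p/(kf)=\varepsilon\tau/(1-\tau)$. The ratio
$$\frac p{F(1-F)}=\frac GF-\frac{1-G}{1-F}$$
lies between $g-1$ and $G/F$. Thus
$$\frac{g-1}{\nu(k^\alpha+k^{-\alpha})}\le\pi\le\frac{G/F}{\nu(k^\alpha+k^{-\alpha})}. \tag{A.6}$$

*An upper bound on $\underline U$.* We always have $G/F\le g(0)\le C\underline U^{-\rho}$. For $k\le1$, the bound $U\ge k/4$ and (A.4) also give $G/F\le Ck^{-\rho}$. For $k\ge1$, $G/F\le2$. Convexity of $Q$ implies $1-q\le(1+1/\varepsilon)\pi$. So (A.5) and (A.6) yield
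$$\underline U\le\frac C\nu\Big[\int_0^1\max\{\underline U,k\}^{-\rho}k^\alpha\,dk+1\Big]\le\frac C\nu\,\underline U^{1+\alpha-\rho},$$
where the last step uses $\rho>1+\alpha$ and $\underline U\le2$. Hence $\underline U^{\rho-\alpha}\le C/\nu$. In particular, $\underline U\to0$.

*A lower bound on $\underline U$.* Take $\nu$ large enough that $10\underline U\le1$. On $[\underline U,10\underline U]$, we have $U\le\underline U+k\le11\underline U$, so $g\ge\underline U^{-\rho}/C$, which tends to infinity. For large $\nu$, (A.6) then gives
$$\pi(k)\ge\frac{\underline U^{\alpha-\rho}}{C\nu}\qquad\text{for }k\in[\underline U,10\underline U]. \tag{A.7}$$
If $q\le1/2$ throughout this interval, (A.5) would give $\underline U\ge9\underline U/8$. So $\pi<Q^{-1}(1/2)$ at some point of the interval, and (A.7) gives $\underline U^{\rho-\alpha}\ge1/(C\nu)$. This proves both order estimates in the proposition.

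*Comparing the planners.* Both $\rho_1$ and $\rho_2$ exceed $1+\alpha$. Let $k=U_1(0)$, so that $g_1(0)k^\alpha/\nu\asymp k^{\alpha-\rho_1}/\nu\asymp1$. By (A.7), $\pi_1(k)\ge1/C$. By (A.6),
$$\pi_2(k)\le\frac{g_2(0)k^\alpha}\nu\le C\,\frac{g_2(0)}{g_1(0)}\le C\,\nu^{\frac{\rho_2}{\rho_2-\alpha}-\frac{\rho_1}{\rho_1-\alpha}}\longrightarrow0.$$
Since $\tau=\pi/(\varepsilon+\pi)$, the result follows. $\square$
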